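\documentclass[11pt]{amsart}
\usepackage{amssymb}
\evensidemargin\oddsidemargin

\newtheorem*{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}

\def\a{\alpha}
\def\b{\beta}
\def\k{\kappa}
\def\Ga{\Gamma}
\def\eps{\varepsilon}
\def\i{{\rm i}}
\def\B{{\bf B}}
\def\G{{\bf \Gamma}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\Z{{\bf Z}}
\def\esp{{\mathbb E}}
\def\elaw{\stackrel{d}{=}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The critical HCM exponent of stable laws]{The critical exponent in Bondesson's problem on stable densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the powers of a positive $\a$-stable random variable which have a hyperbolically completely monotone density. In the open range $\a<1/2$, $\a\notin[1/3,1/2)$, the critical exponent is the unique root of an equation involving the zeros of a Wright function, which we prove to be all real. We bound this exponent explicitly and find its sharp behaviour as $\a\to0$ and $\a\to1/3$.
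\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $\Z_\a$ be the positive stable random variable of index $\a\in(0,1)$, normalized by $\esp[e^{-\lambda\Z_\a}]=e^{-\lambda^\a}$. The variable $\X_\a=\Z_\a^{-\a}$ has moments $\esp[\X_\a^s]=\Ga(1+s)/\Ga(1+\a s)$, and its density is the restriction to $(0,\infty)$ of the entire Wright function
$$M_\a(z)\;=\;\sum_{n\ge0}\frac{(-z)^n}{n!\,\Ga(1-\a-n\a)}\cdot$$
See \cite{Z,GLM} for these classical facts.

A function $f:(0,\infty)\to(0,\infty)$ is hyperbolically completely monotone (HCM) if, for each $u>0$, the product $f(uv)f(u/v)$ is a completely monotone function of $v+1/v$. Laws with an HCM density are generalized Gamma convolutions (GGC), hence infinitely divisible; the standard reference is \cite{B}. If a random variable has an HCM density, then so do its powers of order $|q|\ge1$. The strongest statement of this kind about $\Z_\a$ is therefore the value of the smallest admissible power.

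Bosch and Simon \cite{BS2} proved Bondesson's conjecture that $\Z_\a$ has an HCM density exactly when $\a\le1/2$. Bosch \cite{Bo} showed that $\Z_\a^q$ can have one only if $\a\le1/2$ and $|q|\ge\a/(1-\a)$, and conjectured the converse. Fourati proved this converse for $\a\in[1/3,1/2]$ in \cite{F1}, and showed in \cite{F2} that it fails at $|q|=\a/(1-\a)$ for every $\a<1/3$; see also \cite{HSW} for $\a<1/5$. The critical exponent has remained unknown for $\a<1/3$. In this range, the sufficient condition on record is, to our knowledge, still $|q|\ge1$ (see \cite{Wa}). Combining \cite{F1} with subordination improves on it, but never goes below $|q|=1/2$. The following result closes the gap.

\begin{Theo}
The density of $\Z_\a^q$ is {\em HCM} if and only if $\a\le1/2$ and $|q|\ge q_\a$. Here $q_\a=\a/(1-\a)$ for $\a\in[1/3,1/2]$, and $q_\a$ is described as follows for $\a<1/3$.

\smallskip\noindent
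{\em (a)} All the zeros of $M_\a$ are real and negative. If they are listed as $-x_1\ge-x_2\ge\cdots$, then $q_\a$ is the unique solution $q>\a$ of
$$\sup_{r>0}\;\sum_{k\ge1}\left(\frac{x_k}{x_k^2+2rx_k\cos(\pi\a/q)+r^2}-\frac1{x_k}\right)\;=\;\frac{\Ga(1-\a)}{\Ga(1-2\a)}\cdot$$

\noindent
{\em (b)} One has
$$\frac{\a}{1-\a}\;<\;q_\a\;\le\;\min\left\{\frac{3\a}{2},\;\frac{\a}{1-\sqrt\a}\right\}.$$

\noindent
{\em (c)} One has
$$q_\a\;=\;\a+\frac{\a^{3/2}}{\pi}+\frac{\a^2}{\pi^2}+O(\a^{5/2})\qquad\mbox{as }\a\downarrow0,$$
$$q_\a-\frac{\a}{1-\a}\;\sim\;\frac{16}{27}\,\frac{(1-3\a)^2}{|\log(1-3\a)|^5}\qquad\mbox{as }\a\uparrow1/3.$$
\end{Theo}

The case $\a\ge1/3$ and the strict inequality in (b) are the results of Bosch and Fourati quoted above. Part (a), the upper bounds and part (c) are the contribution of this paper. The exponent in (a) is exact but implicit, and the last estimate shows that it is not an algebraic function of $\a$. Luchko \cite{Lu} proved that the zeros of $M_\a$ with large modulus are real when $\a\le1/3$. We have not found the corresponding statement for all zeros in the literature.

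Our approach is to read the critical exponent off the largest sector which $-zM_\a'/M_\a$ maps into the upper half-plane. The reality of the zeros, obtained by an argument of Hermite--Biehler type, reduces this to a monotone equation. The estimates use in addition Fourati's idea of following the argument of $M_\a$ along the ray $\arg z=\pi(1-\a)$, and the Beta products of \cite{BS2}.

\section{Proof of the Theorem}

We write $\G_c$ and $\B_{a,b}$ for Gamma and Beta variables with the usual parameters, and all factors in a product of random variables are independent. The Phragm\'en--Lindel\"of principle and Hadamard's theorems are used as in Chapters 5 and 8 of \cite{T}. Set $M=M_\a$, $p=1/\a$ and
$$\Phi(z)=-\frac{zM'(z)}{M(z)},\qquad b_\a=\Phi'(0)=\frac{\Ga(1-\a)}{\Ga(1-2\a)},\qquad w=w(z)=\frac{1-\a}{\a}\,(\a z)^{\frac1{1-\a}}.$$

\begin{Lemm}\label{Crit}
The density of $\Z_\a^q$ is {\em HCM} if and only if $\Phi(re^{\i\theta})$ is finite and has a non-negative imaginary part for all $r>0$ and $0<\theta<\pi\a/|q|$.
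\end{Lemm}

\begin{proof}
By Chapter 5 in \cite{B}, the HCM functions are those of the form
$$f(x)=Cx^{\b}\exp\left(-a_1x-\frac{a_2}x-\int_{[1,\infty)}\log\frac{x+t}{1+t}\,\mu_1(dt)-\int_{[1,\infty)}\log\frac{x^{-1}+t}{1+t}\,\mu_2(dt)\right)$$
with $C>0$, $\b$ real, $a_j\ge0$ and $\mu_j$ positive measures integrating $1/t$. By Nevanlinna's representation, this means that $-xf'(x)/f(x)$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$, with a non-negative imaginary part on the upper half-plane. The sign of $q$ is irrelevant, and the density of $\Z_\a^{-|q|}$ is proportional to $x^{\a/|q|-1}M(x^{\a/|q|})$. The claim follows.
\end{proof}

If $\a>1/2$, then $b_\a<0$ and no power is admissible. If $\a=1/2$, then $\Phi(z)=z^2/2$ and the condition is $|q|\ge1$. From now on $\a<1/2$. Wright's asymptotic formula \cite{Wr} (see also \cite{GLM}) states that, for some $c_\a>0$,
\begin{equation}\label{Wright}
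zM(z)\;=\;c_\a\sqrt w\,e^{-w}\,(1+O(1/w))\qquad\mbox{as } z\to\infty,
\end{equation}
uniformly in $|\arg z|\le\min\{3\pi(1-\a)/2,\pi\}-\eps$ for each $\eps>0$. By Cauchy's estimates, in the same sectors,
\begin{equation}\label{PhiInf}
(1-\a)\Phi(z)\;=\;w+O(1).
\end{equation}
These sectors include values $\arg w>\pi$, so that Lemma \ref{Crit} gives the necessity of $|q|\ge\a/(1-\a)$.

Consider the entire function
$$F(z)\;=\;\sum_{n\ge1}\frac{\Ga(1+n\a)}{n!}\,z^n\;=\;z\int_0^\infty e^{zu-u^p}du\;=\;\int_0^\infty e^{zy^\a-y}dy-1,$$
whose order is $1/(1-\a)$. The reflection formula for the Gamma function gives
\begin{equation}\label{MF}
2\pi\i\a\,zM(z)\;=\;F(ze^{\i\pi(1-\a)})-F(ze^{-\i\pi(1-\a)}).
\end{equation}
For $x>0$, let $A(x)=F(x)-\Re F(xe^{2\pi\i\a})$ and $J(x)=\Im F(xe^{2\pi\i\a})$. The series shows that $A(x)/x$ is positive and increasing. With $t=w(x)$, define
$$\xi(t)\;=\;\frac12+\frac1\pi\arctan\frac{J(x)}{A(x)}\;\in\;(0,1)\qquad\mbox{and}\qquad\nu(t)\;=\;-\pi t\,\xi'(t).$$
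The identity in the next lemma is a differentiated form of Fourati's representation \cite{F1,F2}.

\begin{Lemm}\label{Pois}
The function $M$ has no zero in $|\arg z|\le\pi(1-\a)$, and $\xi(\infty)=1/2$. One has $(1-\a)\Im\Phi(z)=\nu(t)$ when $w=te^{\i\pi}$. When $\arg w=\pi-\eta\in(0,\pi)$, one has
\begin{equation}\label{P}
(1-\a)\Im\Phi(z)\;=\;\Im w+\frac1\pi\int_0^\infty\frac{\Im w}{|w+t|^2}\,\nu(t)\,dt\;\ge\;\Im w\left(1-\frac1{4|w|\sin^2(\eta/2)}\right).
\end{equation}
\end{Lemm}

\begin{proof}
The function $G(w)=2\pi\a\,zM(z)e^w$ is holomorphic in $\Im w>0$, continuous up to the real line, positive on $(0,\infty)$, and $O(|w|^{1/2})$ at infinity by (\ref{Wright}). By (\ref{MF}),
$$G(-t)\;=\;\i\,e^{-t}(A(x)+\i J(x))$$
has a positive imaginary part, and its argument is $\pi\xi(t)$. The Phragm\'en--Lindel\"of principle gives $\Im G>0$ in $\Im w>0$, whence the absence of zeros. The limit of $\xi$ follows from (\ref{Wright}).

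The function $(1-\a)\Phi-w=1-\a-wG'/G$ is continuous on the closed upper half-plane, and bounded by (\ref{PhiInf}). Its imaginary part vanishes on $(0,\infty)$ and equals $\nu(t)$ at $-t$. Poisson's formula yields the equality in (\ref{P}). Finally, $K(t)=t/|w+t|^2$ increases on $(0,|w|)$, decreases afterwards, and vanishes at $0$ and $\infty$. Since $0<\xi<1$,
$$-\int_0^\infty K\xi'\,dt\;=\;\int_0^\infty K'\xi\,dt\;\ge\;-K(|w|)\;=\;-\frac1{4|w|\sin^2(\eta/2)}\cdot\qedhere$$
\end{proof}

The next two lemmas locate the zeros of $F$ and of $M$.

\begin{Lemm}\label{Phase}
In the sector $|\arg z|\le\pi(1-\a)/2$, the function $F(z)/z$ has no zero, and the continuous argument of $F$ is $\Im w+O(1)$.
\end{Lemm}

\begin{proof}
Let $g(z)=e^{-w}F(z)/z$. By symmetry, it suffices to show that
\begin{equation}\label{Half}
\Im\big(e^{-\i\pi\a/2}g(z)\big)<0\qquad\mbox{for}\quad0\le\arg z\le\pi(1-\a)/2.
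\end{equation}
For $r>0$, the function $\chi(v)=v^p-rv+w(r)$ is strictly convex on $[0,\infty)$, with minimum $0$. Hence the length $\ell(\tau)$ of the interval $\{\chi\le\tau\}$ is strictly concave in $\tau$. Moreover $\ell(0)=0$, $\ell'(\infty)=0$ and $\ell(\pi)=O(1+r)$. We have
$$g(r)=\int_0^\infty e^{-\tau}\ell'(\tau)\,d\tau,\qquad e^{-\i\pi\a/2}g(re^{\i\pi(1-\a)/2})=\int_0^\infty e^{-\i\chi(v)}dv=\int_0^\infty e^{-\i\tau}\ell'(\tau)\,d\tau.$$
The second formula, whose integrals are improper, comes from rotating the path in $\int e^{zu-u^p}du$ to $u=ve^{\i\pi\a/2}$; the arcs are negligible by Jordan's inequality. As $\ell'$ decreases strictly to $0$, both expressions are $O(\ell(\pi))$, and $\int_0^\infty\ell'(\tau)\sin\tau\,d\tau>0$. Thus (\ref{Half}) holds on the two boundary rays, where also $g=O(1+|z|)$.

The sector in (\ref{Half}) has opening $\pi(1-\a)/2$ and $g$ has order at most $1/(1-\a)$. By the Phragm\'en--Lindel\"of principle, $g=O(1+|z|)$ in the whole sector. Since the opening is less than $\pi/2$, the same principle now applies to the harmonic function in (\ref{Half}), and the strong maximum principle concludes.
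\end{proof}

\begin{Lemm}\label{Zeros}
If $\a\le1/3$, then all the zeros of $M$ are negative, and
\begin{equation}\label{Had}
M(z)\;=\;M(0)\,e^{-b_\a z}\prod_{k\ge1}\left(1+\frac z{x_k}\right)e^{-z/x_k}.
\end{equation}
\end{Lemm}

\begin{proof}
Since $\pi\a\le\pi(1-\a)/2$, Lemma \ref{Phase} shows that
$$R(z)\;=\;F(ze^{\i\pi\a})/F(ze^{-\i\pi\a})$$
is holomorphic on the closed sector $0\le\arg z\le\pi\a$. We have $|R|=1$ on the lower side. On the upper side $|R|<1$ for $z\ne0$, because the coefficients of $F$ are positive. The order of $F$ being at most $3/2$, Hadamard's minimum modulus theorem provides radii $r_j\to\infty$ such that $\log|R|\le r_j^2$ on $|z|=r_j$. The opening of the sector is at most $\pi/3$, so that the Phragm\'en--Lindel\"of principle gives $|R|<1$ for $0<\arg z\le\pi\a$.

By (\ref{MF}), $2\pi\i\a\,zM(-z)=F(ze^{-\i\pi\a})(R(z)-1)$ does not vanish there. Together with conjugation and Lemma \ref{Pois}, this leaves only the negative axis for the zeros. As $M$ has order less than $2$, formula (\ref{Had}) is Hadamard's factorization. The product is infinite by (\ref{Wright}).
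\end{proof}

The following dichotomy is due to Fourati \cite{F1,F2}. We include a short proof.

\begin{Lemm}\label{Sign}
If $1/3\le\a<1/2$, then $\nu\ge0$. If $\a<1/3$, then $\nu$ takes negative values.
\end{Lemm}

\begin{proof}
Suppose $\a>1/5$. In the last integral defining $F(xe^{2\pi\i\a})$, rotate the path to $\arg y=\varphi\in[0,\pi/2)$ with $\pi/2<\a(2\pi+\varphi)<3\pi/2$. Fubini's theorem then gives, for $0<s<1/\a$,
$$\int_0^\infty J(x)x^{s-1}dx\;=\;\Ga(s)\Ga(1-\a s)\sin(\pi(1-2\a)s)\;=\;\pi\a\,\esp[\X_\a^s]\,\frac{\sin(\pi\rho\a s)}{\sin(\pi\a s)},$$
where $\rho=1/\a-2$. If $\a\ge1/3$, then $\rho\in(0,1]$ and the last quotient is proportional to $\esp[(\Z_\rho/\Z_\rho')^{\rho\a s}]$, with $\Z'_\rho$ a copy of $\Z_\rho$ and $\Z_1=1$. Since $\X_\a\elaw2\sqrt{\G_{1/2}\X_{2\a}}$, the function $J(x)/x$ is then a scale mixture of half-Gaussian densities, up to a positive constant. Hence $J/A$ decreases and $\nu\ge0$.

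If $1/5<\a<1/3$, the above integral vanishes at $s=1/(1-2\a)<1/\a$, so that $J$ changes sign. If $\a\le1/5$, the same is true because $\arg F(xe^{2\pi\i\a})\to\infty$ by Lemma \ref{Phase}. In both cases $\xi$ takes a value below $1/2=\xi(\infty)$, and $\xi'>0$ somewhere.
\end{proof}

The next proof follows the scheme of Lemma 1 in \cite{BS2}, with square roots of Beta variables. The property of these square roots which we need is a case of Theorem 2 in \cite{BS1}.

\begin{Lemm}\label{ThreeHalf}
If $\a<1/3$, then $\X_\a^{3/2}$ has an {\em HCM} density.
\end{Lemm}

\begin{proof}
Set $\b=3\a$. The duplication and triplication formulas show that $\X_\a^{3/2}$ is distributed as a constant multiple of $\G_{2/3}\sqrt{\B_{2/3,1/6}\,\X_\b}$. By Euler's product for the Gamma function,
$$\esp\Big[\prod_{n=0}^{N-1}\B_{1+n/\b,\,1/\b-1}^s\Big]=\frac{\Ga(1+s)\Ga(N/\b)}{\Ga(N/\b+s)}\prod_{n=1}^{N-1}\Big(1+\frac{\b s}n\Big)\sim(\b N^{\b-1})^s\,\esp[\X_\b^s]$$
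as $N\to\infty$. Splitting the factors by $\B_{a,b+c}\elaw\B_{a,b}\B_{a+b,c}$, we see that $\X_\a^{3/2}$ is a limit in law of constant multiples of variables $\G_{2/3}\Y$, where $\Y=\prod_j\B_{a_j,b_j}^{1/2}$ is a finite product with $a_j\ge2/3$, $b_j\le1$ and $a_j+b_j\ge5/6$. The density of $\G_{2/3}\Y$ is proportional to $x^{-1/3}\esp[\Y^{-2/3}e^{-x/\Y}]$, hence to
\begin{equation}\label{Lap}
x^{-1/3}\,\esp\Big[\exp\Big(-x\prod_j\B_{a_j-1/3,\,b_j}^{-1/2}\Big)\Big].
\end{equation}
The density of $\B_{a,b}^{-1/2}-1$ is proportional to $x^{b-1}(2+x)^{b-1}(1+x)^{1-2a-2b}$, which is HCM when $b\le1$ and $a+b\ge1/2$. Each factor of the product in (\ref{Lap}) is therefore a GGC. Independent products of GGC's are GGC's \cite{BJTP}, and the Laplace transform of a GGC is HCM (Theorem 5.4.1 in \cite{B}). Thus (\ref{Lap}) is HCM. Since the class of HCM laws is closed under non-degenerate weak limits (Theorem 5.1.3 in \cite{B}), the proof is complete.
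\end{proof}

Our last lemma measures how negative $\nu$ becomes just below $\a=1/3$.

\begin{Lemm}\label{Third}
Let $p=3+\k$, $L=\log(1/\k)$ and $m=32\pi\k^2/(243L^4)$. As $\k\downarrow0$:
\begin{itemize}
\item[(i)] $|\nu(t)|\le C(1+t)e^{-t}$ for all $t>0$, with $C$ independent of $\k$;
\item[(ii)] $\nu\ge0$ on $(0,L]$, and $\nu\ge-(1+o(1))m$ uniformly on $[L,\infty)$;
\item[(iii)] there is $t_*\sim L$ such that $\nu(t)\sim-m$ uniformly for $|t-t_*|\le1/L$.
\end{itemize}
\end{Lemm}

\begin{proof}
Let $0\le\k\le1/2$. Substituting $u=e^{\i\pi(1-2\a)}v$ in the first integral defining $F$ and rotating the path, we get
\begin{equation}\label{Rot}
F(xe^{2\pi\i\a})\;=\;-x\int_{\arg v=-\pi/3}e^{-xv+V}dv,\qquad V=e^{\i\pi\k}v^p,\quad\Re V\le0.
\end{equation}
This function and its image under $x\partial_x$ are thus uniformly bounded. Let a dot denote differentiation in $t=w(x)$. Laplace's method gives, as $t\to\infty$ and uniformly in $\k$,
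\begin{equation}\label{A}
A\;\sim\;\dot A\;\sim\;F(x)\;\sim\;\frac{\sqrt{2\pi\a t}}{1-\a}\,e^t.
\end{equation}
The function $J/A$ is smooth in $(x,\k)$ up to $x=0$, and
\begin{equation}\label{nu}
\nu\;=\;-(1-\a)\,x\partial_x\arctan(J/A)\;=\;t\,\frac{J\dot A-A\dot J}{A^2+J^2}\cdot
\end{equation}
This proves (i).

For $\k=0$, formula (\ref{MF}) shows that $J$ equals
$$J_0(x)\;=\;\frac\pi3\,xM_{1/3}(x)\;=\;\pi3^{-1/3}x\,{\rm Ai}(3^{-1/3}x).$$
As ${\rm Ai}>0>{\rm Ai}'$ on $[0,\infty)$, we then have $\partial_x(J/A)<0$ on $[0,\infty)$. By continuity, for each fixed $T$,
\begin{equation}\label{Comp}
\nu>0\ \mbox{ on }(0,T]\quad\mbox{when $\k$ is small enough.}
\end{equation}

Write $e^V=1+V+(e^V-1-V)$ in (\ref{Rot}). The first two terms contribute $-1-e^{\i\pi\k}\Ga(p+1)x^{-p}$. Since $|e^V-1|\le|V|$, the third one satisfies
$$|\partial_\k(e^V-1-V)|\;=\;|(e^V-1)V(\i\pi+\log v)|\;\le\;C(|v|^5+|v|^8).$$
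Hence, uniformly in $x\ge1$,
$$\mu(x)\;:=\;J_0(x)-J(x)\;=\;\Ga(p+1)\sin(\pi\k)\,x^{-p}+O(\k x^{-5}),$$
and this estimate may be differentiated with $x\partial_x$.

Now let $t\to\infty$ and $\k\to0$ in any way subject to $t\le3L$. Then $t-2(x/3)^{3/2}\to0$ and $x^{-p}\sim x^{-3}\sim4/(27t^2)$. The above estimate and the asymptotics of ${\rm Ai}$ and ${\rm Ai}'$ yield
$$\mu\sim\frac{8\pi\k}{9t^2},\qquad\dot\mu=O(\mu/t),\qquad J_0\sim-\dot J_0\sim\frac12\sqrt{\frac{3\pi t}2}\,e^{-t}.$$
Inserting these and (\ref{A}) into (\ref{nu}), we obtain
\begin{equation}\label{Two}
\nu(t)\;=\;t\left[(1+o(1))\,e^{-2t}-(1+o(1))\,c\,\k\,t^{-5/2}e^{-t}\right],\qquad c=\sqrt{128\pi/243}.
\end{equation}
For a large fixed $T$ and small $\k$, this is positive on $[T,L]$, where $e^{-t}\ge\k$. With (\ref{Comp}), this gives the first part of (ii). On $[L,3L]$, minimizing the quadratic in $e^{-t}$ gives $\nu\ge-(1+o(1))c^2\k^2/(4L^4)=-(1+o(1))m$. On $[3L,\infty)$, we have $\nu=O(\k^3L)=o(m)$ by (i). Finally, (iii) follows from (\ref{Two}) with $e^{-t_*}=c\k L^{-5/2}/2$.
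\end{proof}

We are now ready to prove the Theorem. For $1/3\le\a<1/2$, Lemmas \ref{Crit}, \ref{Pois} and \ref{Sign} show that the necessary condition $|q|\ge\a/(1-\a)$ is also sufficient. Assume henceforth $\a<1/3$.

\medskip\noindent
{\em Proof of} (a). By (\ref{Had}), for $0<\theta<\pi$,
$$\frac{\Im\Phi(re^{\i\theta})}{r\sin\theta}\;=\;b_\a-S(r,\theta),\qquad S(r,\theta)\;=\;\sum_{k\ge1}\left(\frac{x_k}{x_k^2+2rx_k\cos\theta+r^2}-\frac1{x_k}\right).$$
The function $S$ is continuous, vanishes at $r=0$, and increases strictly in $\theta$ for $r>0$. Thus $\Lambda(\theta)=\sup_rS(r,\theta)$ is non-decreasing, and it vanishes for $\theta\le\pi/2$. By (\ref{PhiInf}), $S(r,\theta)\to-\infty$ as $r\to\infty$, locally uniformly in $\theta\in(0,\pi(1-\a))$. On this interval, the supremum is therefore attained, and $\Lambda$ is continuous and strictly increasing where it is positive. By Lemmas \ref{Pois} and \ref{Sign}, $S(r,\theta)>b_\a$ for some $r$ when $\theta=\pi(1-\a)$, hence also for slightly smaller $\theta$.

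It follows that $\Lambda(\theta)=b_\a$ has a unique root $\theta_\a$ in $(0,\pi)$, and that $\theta_\a<\pi(1-\a)$. Moreover, for $\theta\in(0,\pi)$,
\begin{equation}\label{Ray}
\theta\le\theta_\a\quad\Longleftrightarrow\quad\Im\Phi(re^{\i\theta})\ge0\ \mbox{ for all }r>0.
\end{equation}
By Lemma \ref{Crit}, the density of $\Z_\a^q$ is HCM if and only if $|q|\ge q_\a:=\pi\a/\theta_\a$.

\medskip\noindent
{\em Proof of} (b). We have just seen the lower bound, and Lemma \ref{ThreeHalf} gives $q_\a\le3\a/2$. It remains to check (\ref{Ray}) for $\theta=\pi(1-\sqrt\a)$ when $\a<1/9$. We use the inequality $2\sin(y/2)\ge3y/\pi$ on $[0,\pi/3]$.

Suppose $r\ge1/\a$. Then $|w|\ge8/(9\a)$, while $\eta=\pi\sqrt\a/(1+\sqrt\a)$ satisfies $4\sin^2(\eta/2)\ge5\a$. Hence $\Im\Phi>0$ by (\ref{P}).

Suppose $r\le1/\a$. With $y=-2\cos\theta-r/x_k$, the $k$-th term of $S$ equals
$$\frac r{x_k^2}\cdot\frac y{1+2y\cos\theta+y^2}\;\le\;\frac r{2(1+\cos\theta)\,x_k^2}\;\le\;\frac1{9\a^2x_k^2}\cdot$$
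On the other hand, (\ref{Had}) gives
$$\sum_{k\ge1}\frac1{x_k^2}\;=\;-(\log M)''(0)\;=\;b_\a^2\left(1-\frac{\Ga(1-2\a)^2}{\Ga(1-\a)\Ga(1-3\a)}\right)\;\le\;b_\a^2\,\a^2\,(\log\Ga)''(2/3).$$
Since $b_\a\le1$ and $(\log\Ga)''(2/3)=\sum_{n\ge0}(n+2/3)^{-2}<4$, we get $S(r,\theta)<b_\a$, as required.

\medskip\noindent
{\em Proof of} (c) {\em as $\a\downarrow0$.} Let $\mathcal H$ be the Hankel contour made of the unit circle and the two sides of $(-\infty,-1]$. Hankel's formula for $1/\Ga$ gives
$$h_\a(\zeta)\;:=\;e^{\zeta/\a}M(\zeta/\a)\;=\;\frac1{2\pi\i}\int_{\mathcal H}\exp\Big(s-\zeta\,\frac{s^\a-1}\a\Big)s^{\a-1}ds\;=\;\frac1{\Ga(1+\zeta)}+O(\a)$$
uniformly for $|\zeta|\le2$. Indeed, on $\mathcal H$ we have $|s^\a-1|/\a\le C|s|^{1/2}$ and $|(s^\a-1)/\a-\log s|\le C\a|s|$. By Rouch\'e's theorem, $h_\a$ has for small $\a$ exactly one zero $-\zeta_1$ in $|\zeta|\le15/8$, and $\zeta_1=1+O(\a)$ is real. The function $h_\a'/h_\a-1/(\zeta+\zeta_1)$ is holomorphic and bounded uniformly in $\a$ on $|\zeta|\le7/4$, and it is real on the real axis. Since $\Phi(\zeta/\a)=\zeta/\a-\zeta h_\a'/h_\a$, we deduce
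$$\frac{\Im\Phi(\zeta/\a)}{\Im\zeta}\;=\;\frac1\a-\frac{\zeta_1}{|\zeta+\zeta_1|^2}+O(1)\qquad\mbox{uniformly for }|\zeta|\le3/2,\ \Im\zeta>0.$$
On the ray $\arg\zeta=\pi-\omega$ with $\omega\sim\sqrt\a$, the infimum of this expression over $|\zeta|\le3/2$ is
$$\frac1\a-\frac1{\zeta_1\sin^2\omega}+O(1).$$
If $D$ is a large constant and $\a$ is small, this is positive for $\omega=\sqrt\a(1+D\a)$ and negative for $\omega=\sqrt\a(1-D\a)$. On the rest of the ray, $|w|\ge3(1-\a)/(2\a)$ and $\eta=(\omega-\pi\a)/(1-\a)\sim\sqrt\a$. Hence $4|w|\sin^2(\eta/2)\ge3/2+o(1)$, and $\Im\Phi>0$ by (\ref{P}). By (\ref{Ray}), $\theta_\a=\pi-\sqrt\a+O(\a^{3/2})$, which gives the expansion of $q_\a=\pi\a/\theta_\a$.

\medskip\noindent
{\em Proof of} (c) {\em as $\a\uparrow1/3$.} We use the notation of Lemma \ref{Third} and write $\theta_\a=(1-\a)(\pi-\eta_\a)$. Fix $\eps\in(0,1)$, and let $\k$ be small.

First take $\arg w=\pi-\eta$ with $\eta=(1+\eps)m/L$. By (ii) and (\ref{P}),
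$$(1-\a)\Im\Phi\;\ge\;\Im w-(1+o(1))\,\frac m\pi\,\arg(w+L).$$
If $|w|\ge L-1$, this is positive because $\Im w\ge(1+\eps+o(1))m$. If $|w|\le L-1$, it is positive because $\arg(w+L)\le\Im w$ and $m\to0$. By (\ref{Ray}), $\eta_\a\le(1+\eps)m/L$.

Next take $\eta=(1-\eps)m/L$ and $w=-t_*+\i h$, where $h=t_*\tan\eta\sim(1-\eps)m$. The interval $|t-t_*|\le1/L$ has mass $1-O(hL)=1-o(1)$ for the Poisson kernel in (\ref{P}), so that it contributes $-(1+o(1))m$ by (iii). By (i), its complement contributes at most
$$Ch\left(t_*^{-2}+L^2\int_{t_*/2}^\infty(1+t)e^{-t}dt\right)\;=\;o(m).$$
Thus $(1-\a)\Im\Phi=(-\eps+o(1))m<0$ at this point, and $\eta_\a>(1-\eps)m/L$.

We have shown $\eta_\a\sim m/L$. Therefore
$$q_\a-\frac\a{1-\a}\;=\;\frac\a{1-\a}\cdot\frac{\eta_\a}{\pi-\eta_\a}\;\sim\;\frac m{2\pi L}\;=\;\frac{16\k^2}{243L^5},$$
and we conclude with $\k\sim3(1-3\a)$. \qed

\section{Further remarks}

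\subsection{The shape of the critical curve}
Let $\a<1/3$. The proof of (a) shows that $\pi\a/q_\a$ is the smallest argument of a point of the upper half-plane at which $zM_\a'(z)/M_\a(z)$ is real. By (\ref{P}), testing (\ref{Ray}) on a given ray $\theta<\pi(1-\a)$ involves only the bounded segment $4|w|\sin^2(\eta/2)\le1$.

For $\theta<\theta_\a$, the function $\Im\Phi/\Im z$ has a positive minimum on this segment. For $\theta_\a<\theta<\pi(1-\a)$, it takes a negative value. Both properties survive a small change of $\a$, so that $\a\mapsto q_\a$ is continuous. With (b) and (c), this shows that the error in Bosch's conjectured exponent satisfies
$$q_\a-\frac\a{1-\a}\;\asymp\;\frac{\a^{3/2}(1-3\a)^2}{\log^5(2/(1-3\a))}$$
on the whole interval $(0,1/3)$, with absolute constants. We expect $q_\a/\a$ to increase from $1$ to $3/2$ on this interval, but we have not proved its monotonicity.

\subsection{Consequence for negative powers}
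Jedidi and Simon \cite{JS} proved that $\Z_\a^{-q}$ is a GGC when $\a\le1/4$ and $q\ge4\a$, and that it is not infinitely divisible when $0<q<\a/(1-\a)$. The Theorem gives the GGC property for all $\a\le1/2$ and $q\ge q_\a$. For $\a<1/3$, this leaves undecided only the window $\a/(1-\a)\le q<q_\a$, whose width is estimated above.

\end{document}
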